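\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[titletoc,title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{Optimal integral estimation along an unknown diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensor drifts through a region and measures a field whose spatial average is wanted. Its trajectory is a diffusion with unknown coefficients, and its invariant density need not even be continuous. We determine the minimax rate of this problem. In dimension $d\geqslant3$, with $n$ measurements of an $s$-H\"older field taken during a time $T$, the rate is $N^{-1/2-s/d}$, where $N=\min(n,T^{d/(d-2)})$. Bakhvalov's rate, which is the best possible with $n$ freely chosen points, is thus reached in time $n^{1-2/d}$. In the plane it is reached in time $\log^2n$. These times cannot be shortened in order, even if the coefficients are known. The estimator is a linear rule whose weights remove the influence of the unknown dynamics to any prescribed order. The Markov property is essential: when the drift may depend on the past and $d\geqslant 3$, the rate is polynomially slower.
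\end{abstract}

\section{Introduction}

Much of what is known about the temperature and salinity of the oceans comes from instruments that move with the water. Nobody decides where these instruments go, and the currents that carry them are themselves unknown. Regions where they linger are over-represented, so their readings must be reweighted before a spatial average can be computed. This paper asks how much accuracy is lost by having neither control nor knowledge of the motion.

To fix the setting, let $Q=\mathbb R^d/\mathbb Z^d$ with $d\geqslant2$, and let $\varphi:Q\to\mathbb R$ be an unknown function with H\"older regularity $s>0$. The quantity of interest is
\begin{align*}
I_0=\int_Q\varphi(x)dx .
\end{align*}
The position of the sensor follows the advection--diffusion equation
\begin{align}\label{sde}
dX_t=b(X_t)dt+a(X_t)^{1/2}dW_t,
\end{align}
where $W$ is a Brownian motion and $a$, $b$ are unknown. The position is tracked on $[0,T]$, and $\varphi(X_t)$ may be read at $n$ times of our choice. We allow $n=\infty$, meaning that $\varphi$ is recorded along the whole path. The invariant density of $X$ is denoted by $\pi$.

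The benchmark is due to \citet{bakhvalov}: even with $n$ freely chosen random points, the root mean squared error cannot be of smaller order than $n^{-1/2-s/d}$ (see also \citealp{novak}). This rate is attained by stratification \citep{haber}. It is also attained with independent points of \emph{known} distribution \citep{kns,leluc}. For independent points with unknown density, \citet{delyon} divided each measurement by a kernel estimate of $\pi$, and \citet{azais} extended their analysis to Harris recurrent Markov chains. With bandwidth $h$, and $\pi$ of regularity $r$, the error bound is
\begin{align*}
O_{\P}\big(h^r+n^{-1/2}h^s+n^{-1}h^{-d}\big).
\end{align*}
It improves on $n^{-1/2}$ only if $r>d$, and it stays above Bakhvalov's rate. \citet{azais} suggested that the imposed design might be the cause of this gap. Local polynomial fits need no smoothness of $\pi$, but their guarantee is $n^{-s/d}$ \citep{holzmann}, which loses the factor $n^{-1/2}$.

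Our main result is that, for a diffusing sensor, the gap can be closed without any smoothness of $\pi$. Let the drift be bounded and measurable, let $a$ be uniformly elliptic, and let $a/\tr a$ be H\"older continuous with an arbitrarily small exponent. For $d\geqslant3$ we prove (Theorems \ref{th:main} and \ref{th:lower}) that
\begin{align}\label{rate}
\inf_{\widehat I}\ \sup_{a,b,\varphi}\ \E\big[(\widehat I-I_0)^2\big]^{1/2}\asymp N^{-1/2-s/d},\qquad N=\min\big(n,T^{d/(d-2)}\big).
\end{align}
The lower bound holds for each single pair $(a,b)$, even when this pair is given to the statistician. For $d=2$ the same bounds hold with $N=\min(n,e^{c\sqrt T})$, the constant $c$ being different in the two bounds. Hence Bakhvalov's rate is attainable if and only if $T$ is at least of order $n^{1-2/d}$, or $\log^2n$ in the plane. Every measurable density bounded away from $0$ and $\infty$ is the invariant density of a design covered by these results. The lengths $T^{-1/(d-2)}$ and $e^{-c\sqrt T}$ behind the definition of $N$ are familiar from the study of cover times \citep{dpr,dprz} and of occupation measures \citep{mariani}. To our knowledge, the integration problem along such paths had not been solved, even for Brownian motion.

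The rate (\ref{rate}) relies on the dynamics being the same at each passage through a given place. If the drift is only a bounded function of the past trajectory, then for $d\geqslant3$ and $n=\infty$ the exponent of $1/T$ falls from $(s+d/2)/(d-2)$ to at most $(s+1)/(d-2)$ (Theorem \ref{th:past}).

Our estimator uses the small-scale motion of the sensor. It can be computed from the Markov chain $(X_{i\Delta})$ when $\Delta$ is polynomially small in $T$ (Corollary \ref{cor:chain}). We do not treat chains with a fixed time step, and we have made no attempt to obtain small constants.

The proof of the upper bound has three parts.
\begin{enumerate}[(i)]
\item Inside a small cube, importance weights turn one step of the diffusion into a nearly uniform draw. Iterating this step produces a rank-one projector, which plays the role of the atom in the splitting technique of \citet{nummelin}.
\item A recursion across scales combines these projectors so that the bias drops from $\theta$ to $\theta^L$, where $\theta$ is the error of one step and $L$ is arbitrary. The resulting rule is bounded and needs three measurements. This is the main new ingredient. Its series is sampled one term at a time, as in \citet{rhee}.
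\item The local rules are assembled by stratification on a random partition. A last normalising factor is removed with products of independent, nearly centred variables, a device familiar from higher-order influence functions \citep{robins}.
\end{enumerate}

Section \ref{s2} collects the properties of the design that we use. Section \ref{s3} builds the local rule. Section \ref{s4} states and proves the upper bound, and section \ref{s5} gives the lower bounds. The more routine proofs are in appendices \ref{appA} and \ref{appB}.

\section{Diffusive designs}\label{s2}

In this section and the next one, $a$ and $b$ are Borel functions on $Q$ such that, for some $\Lambda\geqslant1$ and $\alpha\in(0,1)$,
\begin{align}
&\Lambda^{-1}I_d\leqslant a(x)\leqslant\Lambda I_d,\qquad |b(x)|\leqslant\Lambda,\label{ell}\\
&|a(x)-a(y)|\leqslant\Lambda|x-y|^\alpha,\label{hol}
\end{align}
where $|x-y|$ is the distance on the torus. We write $\P_x$ and $\E_x$ when $X_0=x$. The letters $c$ and $K$ denote positive constants that depend only on $(d,s,\alpha,\Lambda)$ and may change from line to line.

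Equation (\ref{sde}) has a unique weak solution, which is a strong Markov process. By \citet[Theorem 1.2]{mpz}, applied to a bounded drift and then periodised, it has a transition density satisfying
\begin{align}\label{heat}
c\,t^{-d/2}e^{-K|x-y|^2/t}\leqslant p_t(x,y)\leqslant Kt^{-d/2}e^{-c|x-y|^2/t},\qquad 0<t\leqslant1 .
\end{align}
It follows that $c\leqslant p_t\leqslant K$ for $t\geqslant1$, and Doeblin's argument gives
\begin{align}\label{mix}
\sup_{x\in Q}\int_Q|p_t(x,y)-\pi(y)|dy\leqslant Ke^{-ct}.
\end{align}

Let $\gamma_\Sigma$ be the density on $Q$ of a centred Gaussian vector with covariance $\Sigma$, reduced modulo $\mathbb Z^d$. The first lemma is the leading order of the classical parametrix expansion.

\begin{lemma}\label{lem:gauss}
For $x\in Q$ and $0<t\leqslant1$, we have $\int_Q|p_t(x,y)-\gamma_{ta(x)}(y-x)|dy\leqslant Kt^{\alpha/2}$.
\end{lemma}

Let $\mathcal C_j$ be the partition of $Q$ into half-open dyadic cubes of side $2^{-j}$, called cubes of level $j$. We write $x\sim_jy$ when $x$ and $y$ lie in the same such cube. Each cube has $2^d$ children, labelled by their \emph{position} $e\in\{0,1\}^d$. Put $\kappa_j=2^{-j(d-2)}$ if $d\geqslant3$ and $\kappa_j=1/j$ if $d=2$. The next two lemmas describe which places the sensor visits. They are standard consequences of (\ref{heat}).

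\begin{lemma}\label{lem:hit}
For $j\geqslant1$, $C\in\mathcal C_j$, $x\in Q$ and any integer $t\geqslant1$,
\begin{align*}
\P_x\big(X_u\notin C\text{ for all }u\in4^{-j}\mathbb N\cap[0,t]\big)\leqslant\exp(-ct\kappa_j).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:miss}
Let $T\geqslant1$, $0<\rho\leqslant c$, and let $H$ be the hitting time of the closed ball $B(y,\rho)$.
\begin{enumerate}[(i)]
\item If $Q$ is cut into $m^d$ equal cubes, the expected number of cubes visited during $[0,T]$ is at most $KTm^2$.
\item If $d=2$ and $|x-y|\geqslant1/4$, then $\P_x(H>T)\geqslant\exp(-KT/\log(1/\rho))$.
\item If $d\geqslant3$ and $|x-y|\geqslant2\rho$, then $\P_x(H\leqslant T)\leqslant K\rho^{d-2}(|x-y|^{2-d}+T)$.
\end{enumerate}
\end{lemma}

\paragraph{What the path reveals.} The quadratic covariation $\int_0^ta(X_u)du$ is a function of the observed path. So is its derivative $a(X_t)$, which an estimator may therefore use. No estimate of $b$ or $\pi$ will be needed.

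\section{A local integration rule}\label{s3}

Suppose that the sensor has just entered a cube of level $j$. We want to estimate the Lebesgue average of a function $g$ over this cube from the next $O(4^{-j})$ units of time. Plain importance sampling leaves a bias of order $2^{-j\alpha}$, whereas section \ref{s4} requires $2^{-jd/2}$. We therefore set
\begin{align*}
\theta=2^{-j\alpha},\qquad L=\lceil d/(2\alpha)\rceil,\qquad\sigma=\min(s,1),
\end{align*}
and aim at a bias of order $\theta^L$. The construction works for any other fixed $L$ as well.

\subsection{Regeneration inside a cube}

Operators act on bounded Borel functions on $Q$, and $\|\cdot\|$ denotes both the supremum norm and the associated operator norm. A function is identified with the operator of multiplication by it, and $[F,g]=Fg-gF$. Let $\mathcal S_i$ be the set of functions that are constant on the cubes of level $i$. Let $m_i(f)\in\mathcal S_i$ be the function giving the Lebesgue averages of $f$ on these cubes, and let $M_i$ be the operator $f\mapsto m_i(f)$. An operator is \emph{$i$-local} if it commutes with every element of $\mathcal S_i$, that is, if it acts separately on each cube of level $i$. It is then $i'$-local for all $i'\leqslant i$.

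Define
\begin{align*}
w_i(x,y)=\frac{2^{id}\,\one_{\{x\sim_iy\}}}{\gamma_{4^{-i}a(x)}(y-x)},\qquad A_if(x)=\E_x\big[w_i(x,X_{4^{-i}})f(X_{4^{-i}})\big].
\end{align*}
We have $0\leqslant w_i\leqslant K$, and $A_i$ is $i$-local. If the step had the density $\gamma_{4^{-i}a(x)}(\cdot-x)$, then $A_i$ would equal $M_i$. Lemma \ref{lem:gauss} thus gives
\begin{align}\label{AM}
\|A_i-M_i\|\leqslant K\theta,\qquad i\geqslant j .
\end{align}
From now on $j\geqslant j_1$, where $j_1$ is a sufficiently large constant, and all levels are at least $j$.

\begin{lemma}\label{lem:proj}
There is an $i$-local projector $\Pi_i$, of rank one on each cube of level $i$, such that
\begin{align*}
\|\Pi_i-M_i\|\leqslant K\theta,\qquad\|\Pi_i-\widetilde\Pi_i\|\leqslant K\theta^L,\qquad\text{where }\ \widetilde\Pi_i=I-(I-A_i^L)^L .
\end{align*}
For every $i$-local operator $F$ there is a unique $\langle F\rangle_i\in\mathcal S_i$ such that $\Pi_iF\Pi_i=\langle F\rangle_i\Pi_i$, and $\|\langle F\rangle_i\|\leqslant\|\Pi_iF\Pi_i\|$.
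\end{lemma}

The projector $\Pi_i$ is unknown, but it is very close to a polynomial in $A_i$. Each application of $\Pi_i$ erases the position of the sensor within its cube. This is what allows us to multiply local quantities along a single path.

\subsection{Removal of the bias}

Let $g$ satisfy
\begin{align}\label{gcond}
\|g\|\leqslant1,\qquad|g(x)-g(y)|\leqslant\delta_i:=2^{-(i-j)\sigma}\quad\text{whenever }x\sim_iy,\ i\geqslant j .
\end{align}
Our target is the operator $G_j$, where
\begin{align*}
G_i=(m_i(g)-g)\Pi_i,\qquad\|G_i\|\leqslant K\delta_i .
\end{align*}
We want to express it through the projectors and their commutators with $g$, without using the unknown averages $m_i(g)$.

We first show how to pass from the children of a cube to the cube itself. Let $\chi_{i,e}$ be the indicator of the union of the cubes of level $i+1$ in position $e$, and let $\mu_{i,e}=2^d\langle\chi_{i,e}\Pi_{i+1}\rangle_i$. Since $2^dM_i\chi_{i,e}M_{i+1}M_i=M_i$, Lemma \ref{lem:proj} gives $\|\mu_{i,e}-1\|\leqslant K\theta\leqslant1/2$. Put
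\begin{align*}
R_i=\sum_e\mu_{i,e}^{-1}\Pi_i\chi_{i,e}.
\end{align*}
Any $u\in\mathcal S_{i+1}$ can be written $\sum_eu_e\chi_{i,e}$ with $u_e\in\mathcal S_i$, and then $m_i(u)=2^{-d}\sum_eu_e$. The definition of $\mu_{i,e}$ yields
\begin{align*}
R_i\,u\,\Pi_{i+1}\Pi_i=m_i(u)\Pi_i .
\end{align*}
Using this identity for $u$ and for the constant $1$, we see that the map
\begin{align}\label{Phi}
\Phi_i(F)=R_iF\Pi_i+[R_i,g]\Pi_{i+1}\Pi_i
\end{align}
satisfies
\begin{align}\label{up}
\Phi_i\big((u-g)\Pi_{i+1}\big)=(m_i(u)-g)\Pi_i,\qquad u\in\mathcal S_{i+1}.
\end{align}
Now define, for all $i\geqslant j$ and by induction on $\ell$,
\begin{align}\label{rec}
F_i^0=[\Pi_i,g]\Pi_i,\qquad F_i^{\ell+1}=F_i^0+\sum_{k\geqslant i}\Pi_i\big\{\Phi_k(F_{k+1}^\ell)-F_{k+1}^\ell\big\}\Pi_i .
\end{align}
Each round gains a factor $\theta$.

\begin{lemma}\label{lem:rec}
For $0\leqslant\ell\leqslant L$ and $i\geqslant j$, we have $F_i^\ell=G_i+\epsilon_i^\ell\,\Pi_i$, with $\epsilon_i^\ell\in\mathcal S_i$ and $\|\epsilon_i^\ell\|\leqslant K\theta^\ell\delta_i$.
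\end{lemma}

\begin{proof}
Since $F_i^0=(\langle g\rangle_i-g)\Pi_i$, the claim holds for $\ell=0$ with $\epsilon_i^0=\langle g-m_i(g)\rangle_i$. Assume that it holds for $\ell$. Applying (\ref{up}) with $u=m_{k+1}(g)+\epsilon_{k+1}^\ell$, we get
\begin{align*}
\Phi_k(F_{k+1}^\ell)-F_{k+1}^\ell=G_k-G_{k+1}+E_k,\qquad E_k=m_k(\epsilon_{k+1}^\ell)\Pi_k-\epsilon_{k+1}^\ell\Pi_{k+1}.
\end{align*}
All these operators have norm at most $K\delta_k$, so the series in (\ref{rec}) converges absolutely. The terms $G_k-G_{k+1}$ add up to $G_i$, and
\begin{align*}
F_i^0+\Pi_iG_i\Pi_i=(\Pi_ig\Pi_i-g\Pi_i)+(m_i(g)\Pi_i-\Pi_ig\Pi_i)=G_i .
\end{align*}
Hence $F_i^{\ell+1}=G_i+\epsilon_i^{\ell+1}\Pi_i$ with $\epsilon_i^{\ell+1}=\sum_{k\geqslant i}\langle E_k\rangle_i$. If every $\Pi$ in $\Pi_iE_k\Pi_i$ is replaced by the corresponding $M$, we obtain
\begin{align*}
M_i\big(m_k(\epsilon_{k+1}^\ell)-\epsilon_{k+1}^\ell\big)M_i=0,
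\end{align*}
because $M_kM_i=M_{k+1}M_i=M_i$ and $m_i\circ m_k=m_i$. By Lemma \ref{lem:proj}, $\|\langle E_k\rangle_i\|\leqslant K\theta\|\epsilon_{k+1}^\ell\|$. Summing over $k\geqslant i$ completes the induction.
\end{proof}

\subsection{From operators to path weights}

We now replace $\Pi_i$ by $\widetilde\Pi_i$, and $\mu_{i,e}^{-1}$ by a truncated geometric series. Let
\begin{align*}
\widetilde R_i=\sum_e\sum_{l=0}^{L-1}\big(\widetilde\Pi_i-2^d\widetilde\Pi_i\chi_{i,e}\widetilde\Pi_{i+1}\widetilde\Pi_i\big)^l\,\widetilde\Pi_i\chi_{i,e},
\end{align*}
and define $\widetilde F_i^\ell$ by (\ref{Phi}) and (\ref{rec}) with $(\widetilde\Pi,\widetilde R)$ in place of $(\Pi,R)$. A \emph{word} is a finite product of letters $A_k$ and $\chi_{k,e}$, with levels $k\geqslant j$, in which exactly one letter $A_k$ has been replaced by the \emph{marked letter} $\delta_k^{-1}[A_k,g]$. The level of the marked letter is the \emph{depth} of the word.

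\begin{lemma}\label{lem:words}
We have $\|\widetilde F_j^L-F_j^L\|\leqslant K\theta^L$. Moreover $\widetilde F_j^L=\sum_\nu c_\nu V_\nu$, where each $V_\nu$ is a word of depth $k_\nu$ with at most $K$ letters, all of level at most $k_\nu+1$, and
\begin{align}\label{mass}
\sum_\nu|c_\nu|\,\delta_{k_\nu}^{-1/2}\leqslant K_1
\end{align}
for a constant $K_1$. The spelling of the words and the coefficients $c_\nu$ do not depend on $a$, $b$ or $g$.
\end{lemma}

To a word $V_\nu$ we attach a functional $\Omega_\nu$ of the path. Read the word from left to right, with a clock $t$ that starts at $0$, and multiply the following factors.
\begin{itemize}
\item A letter $\chi_{k,e}$ gives the factor $\chi_{k,e}(X_t)$.
\item A letter $A_k$ gives the factor $w_k(X_t,X_{t+4^{-k}})$ and advances the clock by $4^{-k}$.
\item The marked letter acts like $A_k$, with the extra factor $\delta_k^{-1}\{g(X_{t+4^{-k}})-g(X_t)\}$.
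\end{itemize}
By the time-homogeneous Markov property, $\E_x\Omega_\nu=V_\nu1(x)$. Since $w_k(x,y)=0$ unless $x\sim_ky$, condition (\ref{gcond}) gives $|\Omega_\nu|\leqslant K$.

In the same way, $\widetilde\Pi_j$ is a fixed linear combination of powers of $A_j$. Let $Z$ be the corresponding combination of path weights, so that $\E_xZ=\widetilde\Pi_j1(x)$. Independently of the path, draw the index $\nu$ with probability $|c_\nu|/K_1$, and set
\begin{align*}
Y=K_1\operatorname{sign}(c_\nu)\,\Omega_\nu+g(X_0)Z .
\end{align*}
With the remaining probability no index is drawn and $Y=g(X_0)Z$. For $C\in\mathcal C_j$, define
\begin{align*}
\|g\|_C=\sup_C|g|+\sup_{x\neq y\in C}\frac{|g(x)-g(y)|}{(2^j|x-y|_\infty)^\sigma},\qquad\bar g_C=2^{jd}\int_Cg .
\end{align*}

\begin{proposition}\label{prop:local}
The pair $(Y,Z)$ is computed from $(X_t)_{t\leqslant K4^{-j}}$ and from the values of $g(X_t)$ at three times fixed by the draw. The variable $Y$ is linear in $g$, and $Z$ does not depend on $g$. If $X_0=x\in C\in\mathcal C_j$, only the restriction of $g$ to $C$ matters, and
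\begin{align*}
|Y|\leqslant K\|g\|_C,\qquad|Z|\leqslant K,\qquad|\E_xZ-1|\leqslant K\theta,\qquad\big|\E_x[Y-\bar g_CZ]\big|\leqslant K\theta^L\|g\|_C .
\end{align*}
\end{proposition}

\begin{proof}
The weights vanish unless all the positions they involve lie in $C$. We may thus assume that $g=0$ outside $C$ and $\|g\|_C\leqslant1$, so that (\ref{gcond}) holds. The first two bounds are clear. The third follows from $M_j1=1$ and Lemma \ref{lem:proj}. Finally,
\begin{align*}
\E_x[Y-\bar g_CZ]=\big\{\widetilde F_j^L-(m_j(g)-g)\widetilde\Pi_j\big\}1(x),
\end{align*}
and the operator in braces has norm at most $K\theta^L$ by Lemmas \ref{lem:proj}, \ref{lem:rec} and \ref{lem:words}.
\end{proof}

\section{Main result}\label{s4}

Let $T\geqslant1$ and $n\in\mathbb N^*\cup\{\infty\}$. A \emph{procedure with budget $(n,T)$} observes $(X_t)_{t\leqslant T}$, reads $\varphi(X_t)$ at no more than $n$ times $t\leqslant T$, and returns a number $\widehat I$. The reading times may depend on the whole path, on earlier readings and on auxiliary random variables. Let $\underline s$ be the largest integer strictly smaller than $s$. We work under the following assumptions.

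\begin{enumerate}[({A}1)]
\item The function $\varphi$ belongs to the class $\mathcal H(s)$: its derivatives of order $0,\ldots,\underline s$ are bounded by $1$, and those of order $\underline s$ are $(s-\underline s)$-H\"older with constant $1$.
\item The coefficients $a$ and $b$ are Borel functions satisfying (\ref{ell}).
\item The normalised matrix $a/\tr a$ is $\alpha$-H\"older with constant $\Lambda$.
\end{enumerate}

Assumption (A3) holds automatically for an isotropic diffusion. In particular, any measurable density $\pi$ with values in $[\Lambda^{-1},\Lambda]$ is allowed, since it is invariant for $a=I_d/\pi$ and $b=0$.

These assumptions reduce to those of section \ref{s2} by a change of time. The clock $\int_0^t\tr a(X_u)du$ is observed and lies between $dt/\Lambda$ and $d\Lambda t$. In this clock, $X$ is a diffusion with coefficients $a/\tr a$ and $b/\tr a$, which satisfy (\ref{ell}) and (\ref{hol}) for another $\Lambda$. As $T$ changes only by a bounded factor, we may and do assume (\ref{hol}) in the proofs of Theorems \ref{th:main} and \ref{th:lower}.

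\begin{theorem}\label{th:main}
Let $N=\min(n,T^{d/(d-2)})$ if $d\geqslant3$, and $N=\min(n,e^{c\sqrt T})$ if $d=2$, where $c>0$ is a suitable constant. There is a procedure with budget $(n,T)$, depending only on $(n,T,d,s,\alpha,\Lambda)$, such that under (A1) to (A3) and for every $x\in Q$,
\begin{align*}
\E_x\big[(\widehat I-I_0)^2\big]^{1/2}\leqslant KN^{-1/2-s/d}.
\end{align*}
It has the form $\widehat I=\sum_i\omega_i\varphi(X_{t_i})$. The $t_i$ are randomised stopping times, and neither they nor the weights $\omega_i$ depend on $\varphi$.
\end{theorem}

\begin{proof}
On polynomials of degree at most $\underline s$ on the unit cube, the supremum of $|\nabla P|$ is bounded by a multiple of the supremum of $|P|$. Hence there is an integer $i_0$ with the following property. If a set contains one point in each of the $2^{i_0d}$ equal sub-cubes of a cube, then the supremum of $|P|$ on the cube is at most twice its maximum on that set, for every such polynomial $P$.

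Let $J$ be the largest integer such that $2(2^{i_0d}+3L)2^{Jd}\leqslant n$ and
\begin{align*}
2^{J(d-2)}\leqslant T\quad\text{if }d\geqslant3,\qquad\qquad J\leqslant c_0\sqrt T\quad\text{if }d=2 .
\end{align*}
The constant $c_0\leqslant1$ is chosen in Step 3. We have to prove a bound of order $2^{-J(s+d/2)}$. We may assume that $J$ exceeds any given constant, since otherwise $\widehat I=0$ is good enough. Put $j_0=\lceil J/2\rceil$ if $d\geqslant3$, and $j_0=J$ if $d=2$.

\paragraph{The estimator.} To each triple $(j,e,k)$ with $j_0\leqslant j\leqslant J$, $e\in\{0,1\}^d$ and $0\leqslant k\leqslant L$, allot a time interval of length $3T_j$, where
\begin{align*}
T_j=\Big\lfloor\frac{T}{6\cdot2^d(L+1)(1+J-j)^2}\Big\rfloor .
\end{align*}
These intervals are placed one after the other, and they fit in $[0,T]$. The first third of each interval is not used. The last two thirds form the \emph{window} $(j,e,k)$, and the middle third is its \emph{search period}. A cube $C$ of level $j$ in position $e$ is treated in the windows $(j,e,\cdot)$, as follows.
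\begin{itemize}
\item In window $(j,e,0)$, for each sub-cube of $C$ of level $j+i_0$, read $\varphi$ at the first time of $4^{-j-i_0}\mathbb N$ in the search period at which the sensor is in this sub-cube. Let $P_C$ be the least squares polynomial of degree at most $\underline s$ fitted to these readings, and let $g_C=\varphi-P_C$.
\item In window $(j,e,k)$ with $k\geqslant1$, let $\tau_{C,k}$ be the first time of $4^{-j}\mathbb N$ in the search period at which the sensor is in $C$. Apply Proposition \ref{prop:local} to $g_C$ and to the path after $\tau_{C,k}$, with a fresh draw. This gives a pair $(Y_{C,k},Z_{C,k})$ before the end of the window.
\end{itemize}
At most $2(2^{i_0d}+3L)2^{Jd}\leqslant n$ readings are made in total. Call $C$ \emph{complete} if all the times just described exist, and in that case set
\begin{align*}
\widehat I_C=\int_CP_C+2^{-jd}\sum_{k=1}^LY_{C,k}\prod_{i<k}(1-Z_{C,i}).
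\end{align*}
Starting from $\mathcal C_{j_0-1}$, repeatedly split any cube of level less than $J$ whose children are all complete. Let $\mathcal P$ be the final partition. Its cubes of level at least $j_0$ are complete, and we put $\widehat I_C=0$ for those of level $j_0-1$. The estimator is
\begin{align*}
\widehat I=\sum_{C\in\mathcal P}\widehat I_C .
\end{align*}
It has the announced linear form.

\paragraph{Step 1.} If $C\in\mathcal C_j$ is complete, then $\|g_C\|_C\leqslant K2^{-js}$.

Let $P^*$ be the Taylor polynomial of degree $\underline s$ of $\varphi$ at the centre of $C$. Then $\|\varphi-P^*\|_C\leqslant K2^{-js}$. The polynomial $P_C-P^*$ is the least squares fit of $\varphi-P^*$, so it is bounded by $K2^{-js}$ at the $2^{i_0d}$ reading points. By the choice of $i_0$, the same bound holds on $C$, up to a factor $2$. Equivalence of norms on polynomials, after rescaling, gives $\|P_C-P^*\|_C\leqslant K2^{-js}$. Together with Proposition \ref{prop:local}, this also shows that $|\widehat I|\leqslant K$.

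\paragraph{Step 2.} We may assume that the windows are independent.

By (\ref{mix}) and the Markov property, the joint law of the path pieces seen in the windows is within $KJ\max_je^{-cT_j}$, in total variation, of the law of independent stationary pieces. We have $T_j\geqslant c2^J/J^2$ if $d\geqslant3$, and $T_J\geqslant cJ^2$ if $d=2$. Since $\widehat I$ is bounded, passing from one law to the other changes the mean squared error by at most $K2^{-J(2s+d)}$. From now on we work with independent windows.

\paragraph{Step 3.} Let $q_j=\max_{C\in\mathcal C_j}\P(C\in\mathcal P)$. Then
\begin{align}\label{qsum}
q_{j_0-1}^{1/2}+\sum_{j=j_0}^J2^{-j(s+d/2)}q_j^{1/2}\leqslant K2^{-J(s+d/2)}.
\end{align}

A cube of $\mathcal P$ of level $j<J$ has an incomplete child. Lemma \ref{lem:hit} and a union bound therefore give $q_j\leqslant K\exp(-cT_{j+1}\kappa_{j+1})$. If $d\geqslant3$, then $T_{j+1}\kappa_{j+1}\geqslant c2^{J-j}/(J-j)^2$. Hence $q_j\leqslant K\exp(-c2^{(J-j)/2})$ for $j_0-1\leqslant j\leqslant J$, and (\ref{qsum}) follows. If $d=2$, then $q_{J-1}\leqslant K\exp(-cT/J)\leqslant K\exp(-cJ/c_0^2)$, and (\ref{qsum}) holds when $c_0$ is small enough.

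\paragraph{Step 4.} Decomposition of the error on one cube.

Let $C\in\mathcal C_j$ be complete and drop the index $C$. Let $v$ be the average of $g_C$ on $C$. Let $z_k$ and $\beta_k$ be the values of $\E_xZ$ and $\E_x[Y-vZ]$ in Proposition \ref{prop:local}, taken at $x=X_{\tau_k}$ and $g=g_C$. We use the two identities
\begin{align*}
\sum_{k=1}^LY_k\prod_{i<k}(1-Z_i)-v&=\sum_{k=1}^L(Y_k-vZ_k)\prod_{i<k}(1-Z_i)-v\prod_{i=1}^L(1-Z_i),\\
\prod_{i=1}^L(1-Z_i)&=\prod_{i=1}^L(1-z_i)+\sum_{k=1}^L(z_k-Z_k)\prod_{i<k}(1-z_i)\prod_{i>k}(1-Z_i).
\end{align*}
They give
\begin{align*}
\widehat I_C-\int_C\varphi=2^{-jd}\Big(\sum_{k=1}^L\xi_{C,k}+r_C\Big),
\end{align*}
with
\begin{align*}
\xi_{C,k}&=(Y_k-vZ_k-\beta_k)\prod_{i<k}(1-Z_i)+v(Z_k-z_k)\prod_{i<k}(1-z_i)\prod_{i>k}(1-Z_i),\\
r_C&=\sum_{k=1}^L\beta_k\prod_{i<k}(1-Z_i)-v\prod_{i=1}^L(1-z_i).
\end{align*}
By Step 1 and Proposition \ref{prop:local},
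\begin{align*}
|\xi_{C,k}|\leqslant K2^{-js},\qquad|r_C|\leqslant K2^{-j(s+\alpha L)}\leqslant K2^{-j(s+d/2)}.
\end{align*}
The volume covered by $\mathcal P\cap\mathcal C_j$ lies in $[0,1]$ and has mean at most $q_j$, so its $L_2$-norm is at most $q_j^{1/2}$. The terms $r_C$ of level $j$ thus contribute at most $K2^{-j(s+d/2)}q_j^{1/2}$ to the $L_2$-norm of $\widehat I-I_0$. For the same reason, the cubes of level $j_0-1$ contribute at most $q_{j_0-1}^{1/2}$.

\paragraph{Step 5.} The terms $\xi_{C,k}$ are nearly orthogonal.

Fix a window $(j,e,k)$ with $k\geqslant1$, and let $\mathcal O$ be the $\sigma$-field generated by all the other windows and their draws. Let $C$ have level $j$ and position $e$. Whether $C\in\mathcal P$ is decided by the completeness of $C$, its ancestors, their siblings, its own siblings and its children. Among these cubes, only $C$ has level $j$ and position $e$. Therefore
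\begin{align*}
\one_{\{C\in\mathcal P\}}=\zeta_C\,\one_{\{\tau_{C,k}\text{ exists}\}},
\end{align*}
where the indicator $\zeta_C$ is $\mathcal O$-measurable. The function $g_C$ and the factors of index $i\neq k$ in $\xi_{C,k}$ are also $\mathcal O$-measurable.

Let $u_0<u_1<\cdots$ be the times of $4^{-j}\mathbb N$ from the start of the window. Let $\mathcal G_m$ be generated by $\mathcal O$, by the path in the window up to $u_m$, and by the draws made in the window strictly before $u_m$. Set
\begin{align*}
\eta_m=\sum_C\one_{\{\tau_{C,k}=u_m\}}\zeta_C\,\xi_{C,k},
\end{align*}
the sum being over the cubes of level $j$ and position $e$. At most one term is non-zero. By the Markov property and the definition of $z_k$ and $\beta_k$, we have $\E[\eta_m|\mathcal G_m]=0$. Moreover $\eta_m$ is $\mathcal G_{m+K}$-measurable for an integer constant $K$, because the local rule lasts at most $K4^{-j}$. So $\eta_m$ and $\eta_{m'}$ are orthogonal when $|m-m'|\geqslant K$, and
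\begin{align*}
\E\Big(\sum_m\eta_m\Big)^2\leqslant K\sum_m\E\eta_m^2\leqslant K2^{-2js}\,2^{jd}q_j .
\end{align*}
After multiplication by the volume $2^{-jd}$, this window contributes at most $K2^{-j(s+d/2)}q_j^{1/2}$ to the $L_2$-norm of $\widehat I-I_0$.

There are $2^dL$ such windows at each level. Minkowski's inequality, Step 4 and (\ref{qsum}) complete the proof.
\end{proof}

Continuous tracking can be replaced by frequent sampling. The data then form a Markov chain with one reading at each step.

\begin{corollary}\label{cor:chain}
Let $d\geqslant3$, and assume (A1), (\ref{ell}) and (\ref{hol}). There is a constant $\beta>0$ such that, if $\Delta\leqslant T^{-\beta}$, an estimator based only on $(X_{i\Delta},\varphi(X_{i\Delta}))_{0\leqslant i\leqslant T/\Delta}$ has root mean squared error at most $KT^{-(2s+d)/(2d-4)}$.
\end{corollary}

\begin{proof}
After rescaling time by a factor between $1$ and $4$, we may assume that $\Delta=4^{-J'}$ for an integer $J'$. Take the estimator above with $n=\infty$. For large $\beta$ we have $J'\geqslant J+i_0$. All the times it uses then lie in $\Delta\mathbb N$, unless some drawn word has depth at least $J'$. By (\ref{mass}), this has probability at most $K2^{Jd}2^{-(J'-J)\sigma/2}$, and in that case we return $0$.

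The estimator also uses at most $K2^{Jd}$ matrices $a(X_t)$, at stopping times $t$. It is a $K$-Lipschitz function of each of them on the convex set $\{\Lambda^{-1}I_d\leqslant a\leqslant\Lambda I_d\}$. Replace $a(X_t)$ by the projection on this set of
\begin{align*}
\Delta^{-1/2}\sum_{0\leqslant i<\Delta^{-1/2}}(X_{t+(i+1)\Delta}-X_{t+i\Delta})^{\otimes2},
\end{align*}
each increment being represented by its shortest lift to $\mathbb R^d$. This lift differs from the true increment with probability at most $Ke^{-c/\Delta}$. By It\^o's formula and (\ref{hol}), the $L_2$-error on each matrix is at most $K\Delta^{\alpha/4}$. The two modifications add at most $K2^{Jd}(2^{-(J'-J)\sigma/4}+\Delta^{\alpha/4})$ to the root mean squared error, which is negligible for large $\beta$.
\end{proof}

\section{Lower bounds}\label{s5}

Fix a smooth non-zero function $\psi\geqslant0$ with compact support in the open unit ball, and put $\psi_{y,\rho}=c\rho^s\psi((\cdot-y)/\rho)$. If $c$ is small enough, every sum $\sum_y\pm\psi_{y,\rho}$ over disjoint balls $B(y,\rho)$ belongs to $\mathcal H(s)$. Each bump has an integral proportional to $\rho^{s+d}$.

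\subsection{Known dynamics}

The following theorem combines the argument of \citet{bakhvalov} with Lemma \ref{lem:miss}.

\begin{theorem}\label{th:lower}
Let $N=\min(n,T^{d/(d-2)})$ if $d\geqslant3$, and $N=\min(n,e^{K\sqrt T})$ if $d=2$, where $K$ is a suitable constant. For every $(a,b)$ satisfying (A2) and (A3), every $x\in Q$, and every procedure with budget $(n,T)$, possibly depending on $(a,b,x)$,
\begin{align*}
\sup_{\varphi\in\mathcal H(s)}\E_x\big[(\widehat I-I_0)^2\big]^{1/2}\geqslant cN^{-1/2-s/d}.
\end{align*}
\end{theorem}

\begin{proof}
Cut $Q$ into $m^d$ equal cubes with centres $y$. Let $\varphi=\sum_y\varepsilon_y\psi_{y,1/(4m)}$, with independent uniform signs $\varepsilon_y$ that are independent of the path. Suppose that we reveal the signs of all cubes in which a reading is made, or alternatively of all visited cubes. In both cases, given the path, the auxiliary variables and the revealed signs, the other signs are still independent and uniform. The mean squared error, averaged over the signs, is therefore at least $cm^{-2s-2d}$ times the expected number of unrevealed signs.

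This expected number is at least $m^d/2$ when $m^d\geqslant2n$. By Lemma \ref{lem:miss}(i), the same is true when $m^{d-2}\geqslant2KT$. Taking the smallest admissible $m$ proves the theorem for $d\geqslant3$, and gives the bound $cn^{-1/2-s/2}$ for $d=2$.

For $d=2$, choose also $y$ with $|x-y|\geqslant1/4$, and let $\rho=ce^{-\sqrt T}$. The functions $\pm\psi_{y,\rho}$ produce the same data when the path avoids $B(y,\rho)$. By Lemma \ref{lem:miss}(ii), one of them has mean squared error at least $c\rho^{2s+4}\exp(-KT/\log(1/\rho))\geqslant ce^{-K\sqrt T}$.
\end{proof}

\subsection{Drifts with memory}

Let $\mathcal M$ be the set of laws of the processes $dX_t=b_tdt+dW_t$ on $Q$, started at $0$, where $b_t$ is a progressively measurable function of the path and $|b_t|\leqslant1$. Compared with a unit diffusion under (A2), only the time-homogeneous Markov property has been dropped.

\begin{theorem}\label{th:past}
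Let $d\geqslant3$ and $\eta>0$. For all large $T$ and every procedure with budget $(\infty,T)$,
\begin{align*}
\sup_{\P\in\mathcal M,\ \varphi\in\mathcal H(s)}\P\Big(|\widehat I-I_0|>T^{-(s+1)/(d-2)-\eta}\Big)\geqslant\frac13 .
\end{align*}
\end{theorem}

\begin{proof}
The idea is to bias the signs of the bumps, and to steer the sensor so that the bumps it meets still look unbiased.

Fix $\epsilon\in(0,1/2)$, and let $m=\lceil T^{1/(d-2)}\rceil$, $\rho=m^{-1-\epsilon}$ and $k=\lceil d/\epsilon\rceil$. Let $y$ range over the centres of the $m^d$ equal cubes of a grid having $0$ as a vertex. Denote by $\mathbb W$ the law of Brownian motion on $Q$ started at $0$.

An \emph{excursion} at $y$ begins when $|X_t-y|$ reaches $2\rho$ and ends when it next reaches $1/(4m)$. By Lemma \ref{lem:miss}(iii), from a point at distance at least $1/(4m)$ from $y$, a new excursion begins within time $T$ with probability at most $Km^{-\epsilon(d-2)}$. Let $\mathcal E$ be the event that, at every centre, at most $k$ excursions begin during $[0,T]$. By the strong Markov property,
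\begin{align*}
\mathbb W(\mathcal E^c)\leqslant m^d\big(Km^{-\epsilon(d-2)}\big)^{k+1}\longrightarrow0 .
\end{align*}

On $\rho\leqslant|x-y|\leqslant1/(4m)$, consider the harmonic function
\begin{align*}
h_y(x)=\frac{1-(\rho/|x-y|)^{d-2}}{1-2^{2-d}} .
\end{align*}
It equals $0$ at distance $\rho$ and $1$ at distance $2\rho$, and it satisfies $0\leqslant h_y\leqslant2$ and $|\nabla h_y|\leqslant K/\rho$. Let $\vartheta=c_1\rho$, and define a process $\mu^y$ with $\mu_0^y=\vartheta$ as follows. During each of the first $k$ excursions at $y$, it equals $h_y(X_t)$ times its value at the start of that excursion. It is constant at all other times, and it is stopped when it reaches $0$. Under $\mathbb W$ it is a martingale, with
\begin{align*}
0\leqslant\mu_t^y\leqslant2^k\vartheta,\qquad d\mu_t^y=\lambda_t^y\cdot dX_t,\qquad|\lambda_t^y|\leqslant K2^kc_1 .
\end{align*}
For a vector of signs $\varepsilon$, put
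\begin{align*}
D_t^\varepsilon=\prod_y\frac{1+\varepsilon_y\mu_t^y}{1+\varepsilon_y\vartheta}.
\end{align*}
Only one factor moves at a time. If $c_1$ is small enough, depending on $k$, then $D^\varepsilon$ is a bounded positive martingale and $dD_t^\varepsilon=D_t^\varepsilon\,b_t^\varepsilon\cdot dX_t$ with $|b_t^\varepsilon|\leqslant1$. By Girsanov's theorem, $D_T^\varepsilon\mathbb W$ belongs to $\mathcal M$.

Take $\varphi=\sum_y\varepsilon_y\psi_{y,\rho}$ and compare two models. In model $0$, the signs are independent and uniform, and the path has law $\mathbb W$ independently of them. In model $1$, the signs are independent with mean $\vartheta$, and given them the path has law $D_T^\varepsilon\mathbb W$. The joint law of the path and the signs in model $1$ is
\begin{align*}
\mathbb W(d\omega)\prod_y\frac{1+\varepsilon_y\mu_T^y(\omega)}2 .
\end{align*}
Thus the path again has law $\mathbb W$, and given the path the signs are independent with means $\mu_T^y$. On $\mathcal E$, we have $\mu_T^y=0$ for every ball $B(y,\rho)$ that the path has entered. The data depend only on the path and on the signs of these balls. Their laws in the two models are therefore within $\mathbb W(\mathcal E^c)=o(1)$ in total variation.

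On the other hand, $I_0$ is a constant multiple of $\rho^{s+d}\sum_y\varepsilon_y$. The sum of the signs is $O_\P(m^{d/2})$ in model $0$ and $\vartheta m^d+O_\P(m^{d/2})$ in model $1$, and $\vartheta m^{d/2}\to\infty$ because $d\geqslant3$. With probability tending to one, the values of $I_0$ in the two models lie in sets separated by a distance of order
\begin{align*}
\rho^{s+d+1}m^d=m^{-(s+1)-\epsilon(s+d+1)} .
\end{align*}
For small $\epsilon$, this is of larger order than $T^{-(s+1)/(d-2)-\eta}$. An estimator with the latter accuracy would tell the two models apart. Hence its probabilities of failure in the two models add up to at least $1-o(1)$.
\end{proof}

\begin{appendices}

\section{Proofs of section \ref{s2}}\label{appA}

\subsection{Proof of Lemma \ref{lem:gauss}}

Lift the process to $\mathbb R^d$, and let $\mathcal L$ be its generator. Let $\phi_\Sigma$ be the centred Gaussian density on $\mathbb R^d$ with covariance $\Sigma$. For a continuous periodic function $f$ with $|f|\leqslant1$, and $0<u\leqslant1$, set
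\begin{align*}
v(u,z)=\int f(y)\phi_{ua(y)}(y-z)dy .
\end{align*}
By (\ref{ell}) and (\ref{hol}),
\begin{align}\label{freeze}
\Big|v(u,z)-\int f(y)\phi_{ua(z)}(y-z)dy\Big|\leqslant K\int|y-z|^\alpha u^{-d/2}e^{-c|y-z|^2/u}dy\leqslant Ku^{\alpha/2}.
\end{align}
In particular $v(u,\cdot)\to f$ uniformly as $u\to0$. Moreover,
\begin{align*}
(\mathcal L-\partial_u)v(u,z)=\int f(y)\Big\{\frac12\sum_{k,l}\big(a_{kl}(z)-a_{kl}(y)\big)\partial_{z_k}\partial_{z_l}+b(z)\cdot\nabla_z\Big\}\phi_{ua(y)}(y-z)dy,
\end{align*}
which is bounded by $K(u^{\alpha/2-1}+u^{-1/2})$. It\^o's formula for $u\mapsto v(t-u,X_u)$ gives $|\E_xf(X_t)-v(t,x)|\leqslant Kt^{\alpha/2}$. We conclude by using (\ref{freeze}) at $(t,x)$ and taking the supremum over $f$.

\subsection{Proof of Lemma \ref{lem:hit}}

Let $S$ be the number of times $u\in4^{-j}\mathbb N\cap[1/2,1]$ such that $X_u\in C$. By (\ref{heat}) and the Markov property,
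\begin{align*}
\E_xS\geqslant c2^{-j(d-2)},\qquad\E_xS^2\leqslant2\E_xS\,\Big(1+K\sum_{m=1}^{4^j}m^{-d/2}\Big).
\end{align*}
The last sum is bounded if $d\geqslant3$ and is at most $Kj$ if $d=2$. Hence $\P_x(S>0)\geqslant(\E_xS)^2/\E_xS^2\geqslant c\kappa_j$, uniformly in $x$. Apply the Markov property at integer times.

\subsection{Proof of Lemma \ref{lem:miss}}

(i) Consider a time interval of length $m^{-2}$, and let $D$ be the maximal displacement of the sensor during it. At most $(2+2mD)^d$ cubes are visited in this interval. This has bounded expectation by the Burkholder--Davis--Gundy inequality. Sum over $\lceil Tm^2\rceil$ intervals.

For the other two parts, write $B=B(y,\rho)$. By (\ref{heat}), starting from a point of $B$, the expected time spent in $B$ during $[0,1]$ is at least $c\rho^2\log(1/\rho)$ if $d=2$, and at least $c\rho^2$ if $d\geqslant3$.

(ii) Let $S$ be the first positive integer such that $|X_S-y|\geqslant1/4$. Since $p_1\geqslant c$, we have $\E_xS\leqslant K$. For $k\geqslant1$, the event $\{S\geqslant k\}$ is determined at time $k-1$. Using $p_t\leqslant K$ for $t\geqslant1$, and (\ref{heat}) on $[0,1]$, we get
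\begin{align*}
\E_x\int_0^{S+1}\one_B(X_t)dt\leqslant K\rho^2+K\rho^2\sum_{k\geqslant1}\P_x(S\geqslant k)\leqslant K\rho^2 .
\end{align*}
The strong Markov property at $H$ then gives $\P_x(H\leqslant S)\leqslant K/\log(1/\rho)$, which is at most $1/2$ for small $\rho$. As $S\geqslant1$ and $|X_S-y|\geqslant1/4$, iterating $\lceil T\rceil$ times gives the result.

(iii) By (\ref{heat}), $\E_x\int_0^{T+1}\one_B(X_t)dt\leqslant K\rho^d(|x-y|^{2-d}+T)$. The strong Markov property at $H$ shows that the left-hand side is at least $c\rho^2\P_x(H\leqslant T)$.

\section{Proofs of section \ref{s3}}\label{appB}

\subsection{Proof of Lemma \ref{lem:proj}}

It is enough to work on one cube of level $i$, and we drop the index $i$. There $M$ is a rank-one projector of norm one. Its resolvent $(z-M)^{-1}=(z-1)^{-1}M+z^{-1}(I-M)$ has norm at most $6$ on the circle $|z-1|=1/2$. By (\ref{AM}), for $j_1$ large enough, the resolvent of $A$ exists on this circle and differs from that of $M$ by at most $K\theta$. Let $\Pi$ be the Riesz projector of $A$ associated with the circle. It is real, it commutes with $A$, and $\|\Pi-M\|\leqslant K\theta<1$. Two projectors at distance less than one have the same rank, so $\Pi$ has rank one.

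Consequently $A=\lambda\Pi+D$, where $D=A(I-\Pi)$ and $\Pi D=D\Pi=0$. Comparing with $M(I-M)=0$ and $M^2=M$, and using $\|\Pi\|\geqslant1$, we get $\|D\|+|\lambda-1|\leqslant K\theta$. The polynomial $q(z)=1-(1-z^L)^L$ is divisible by $z^L$, and $q-1$ is divisible by $(z-1)^L$. Therefore
\begin{align*}
\|\widetilde\Pi-\Pi\|=\|(q(\lambda)-1)\Pi+q(D)\|\leqslant K\theta^L .
\end{align*}
The last statement of the lemma holds because $\Pi$ has rank one and $\|\Pi\|\geqslant1$.

\subsection{Proof of Lemma \ref{lem:words}}

We have $\Pi_i-2^d\Pi_i\chi_{i,e}\Pi_{i+1}\Pi_i=(1-\mu_{i,e})\Pi_i$. If $\widetilde\Pi$ is replaced by $\Pi$ in the definition of $\widetilde R_i$, the result is therefore
\begin{align*}
\sum_e\mu_{i,e}^{-1}\big\{1-(1-\mu_{i,e})^L\big\}\Pi_i\chi_{i,e}.
\end{align*}
With Lemma \ref{lem:proj}, this shows that $\|\widetilde R_i-R_i\|\leqslant K\theta^L$. Next, any $i$-local operator $F$ commutes with $m_i(g)$, so that $\|[F,g]\|=\|[F,g-m_i(g)]\|\leqslant2\delta_i\|F\|$. We apply this to $\Pi_i$, $R_i$, $\widetilde\Pi_i-\Pi_i$ and $\widetilde R_i-R_i$. Since $\sum_{k\geqslant i}\delta_k\leqslant K\delta_i$, induction on $\ell\leqslant L$ in (\ref{rec}) gives
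\begin{align*}
\|F_i^\ell\|+\|\widetilde F_i^\ell\|\leqslant K\delta_i,\qquad\|\widetilde F_i^\ell-F_i^\ell\|\leqslant K\theta^L\delta_i .
\end{align*}
This proves the first claim.

The operators $\widetilde\Pi_k$ and $\widetilde R_k$ are fixed non-commutative polynomials in $A_k$, $A_{k+1}$ and the $\chi_{k,e}$. The map $F\mapsto[F,g]$ obeys the Leibniz rule and vanishes on the $\chi_{k,e}$. Hence $[\widetilde\Pi_k,g]$ and $[\widetilde R_k,g]$ are combinations of boundedly many words of depth $k$ or $k+1$, with coefficients bounded by $K\delta_k$.

We now show by induction on $\ell\leqslant L$ that $\widetilde F_i^\ell=\sum_\nu c_\nu V_\nu$, with words of bounded length and depth $k_\nu\geqslant i$, having no letter of level above $k_\nu+1$, and with
\begin{align*}
\sum_\nu|c_\nu|\,\delta_{k_\nu}^{-1/2}\leqslant K\delta_i^{1/2}.
\end{align*}
This holds for $\ell=0$ by the previous paragraph. In the $k$-th term of (\ref{rec}), the words come either from $[\widetilde R_k,g]$ or from $\widetilde F_{k+1}^\ell$, so their depth is at least $k$. They are multiplied on both sides by fixed polynomials in unmarked letters of level at most $k+1$. The $k$-th term thus contributes at most $K\delta_k^{1/2}$ to the weighted sum, and summation over $k\geqslant i$ completes the induction. Taking $i=j$ and $\ell=L$ gives (\ref{mass}). The expansion is purely formal, so it does not depend on $a$, $b$ or $g$.

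\end{appendices}

\end{document}
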